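\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption $\mathrm{BC}(\varphi)$}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{c_{\X}}
\newcommand{\cY}{c_{\Y}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\dif}{\,\mathrm d}

\title{Sharp Convergence of Empirical Optimal Transport\\
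for Arbitrary Tails and Dependent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Staudt and Hundrieser showed that convergence rates of the empirical optimal transport cost pass from bounded to unbounded settings if the two samples are independent and moments exist with some $\epsilon>0$ to spare. Under the same assumption on bounded sets, we bound the error by an explicit integral of the tails, with a universal constant and for any dependence between the two samples. For the costs $\|x-y\|^p$ on $\RR^d$, the bound is attained up to constants for every $p$, every $d$, every tail and all sample sizes. In particular, $\epsilon$ can be dropped except at one critical moment, where we find the exact logarithmic loss. We also determine how the tail of a measure that is not sampled enters the one-sample rate.
\end{abstract}

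\section{Introduction}

Let $\X$ and $\Y$ be Polish spaces and let $c\colon\X\times\Y\to[0,\infty)$ be lower semi-continuous. For probability measures $\mu$ on $\X$ and $\nu$ on $\Y$, the \emph{optimal transport cost} is
\[
T_c(\mu,\nu)=\min_{\pi}\pi c=\min_\pi\int c\dif\pi,
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Its plug-in estimator is $T_c(\hat\mu_n,\hat\nu_m)$, built from the empirical measures of samples $(X_i)_{i\le n}\sim\mu^{\otimes n}$ and $(Y_j)_{j\le m}\sim\nu^{\otimes m}$. Each sample is i.i.d., but \emph{the joint law of the two samples is arbitrary} unless we say otherwise.

\citet{SH} reduced the analysis of this estimator to bounded sets. They consider costs with $c(x,y)\le\cX(x)+\cY(y)$ for lower semi-continuous $\cX,\cY\ge0$, and assume a rate on the sets $B_\X(r)=\{\cX\le r\}$ and $B_\Y(r)=\{\cY\le r\}$. We keep this setting and allow any \emph{rate function}, that is, any non-increasing $\varphi\colon[0,\infty)\to(0,\infty)$ for which $x\varphi(x)$ is non-decreasing.

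\begin{assumption}
For all $r\ge1$, all finitely supported $\mu$ on $B_\X(r)$ and $\nu$ on $B_\Y(r)$, and \emph{independent} samples of any sizes $n,m$,
\[
\E\,|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|\le r\,\varphi(n\wedge m).
\]
\end{assumption}

Their assumption $\BC(\kappa,\alpha)$, where $0<\alpha\le1/2$, implies this one with $\varphi(x)=\kappa(1\vee x)^{-\alpha}$. Under it, their main theorem gives
\begin{equation}\label{eq:SH}
\E\,|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|\lesssim(n\wedge m)^{-\alpha}+(n\wedge m)^{-(s-1)/s}
\end{equation}
for independent samples, provided that $\mu\cX^{s+\epsilon}+\nu\cY^{s+\epsilon}<\infty$ with $1<s\le2$ and $\epsilon>0$. Three matters remain open there: the role of $\epsilon$, whether independence is needed, and whether moments of $\nu$ are needed when only $\mu$ is sampled. This article addresses all three.

A \emph{tail profile} is a non-increasing integrable function $H\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1)$. Let $\M_H$ be the set of pairs $(\mu,\nu)$ with $\mu(\cX>t)\le H(t)$ and $\nu(\cY>t)\le H(t)$ for all $t$. Every pair with $\mu\cX+\nu\cY<\infty$ belongs to some $\M_H$.

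\begin{theorem}[unbounded rates]\label{thm:main}
There is a universal constant $C$ such that the following holds under $\BC(\varphi)$. For every tail profile $H$, all $(\mu,\nu)\in\M_H$, all $n,m\in\NN$ and every joint law of the two samples,
\begin{equation}\label{eq:main}
\E\,|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|\le C\int_0^\infty H(t)\,\varphi\big((n\wedge m)H(t)\big)\dif t.
\end{equation}
\end{theorem}

The integrand is the mass beyond level $t$, multiplied by the bounded rate at the number of observations expected there. This expression cannot be improved.

\begin{theorem}[sharpness]\label{thm:sharp}
Let $p>0$, $d\in\NN$, $c(x,y)=\|x-y\|^p$ on $\RR^d$ and $\cX=\cY=2^p\|\cdot\|^p$. There is a rate function $\varphi^*$ such that $\BC(\varphi^*)$ holds and, for every tail profile $H$ and all $n,m\in\NN$,
\[
\sup_{(\mu,\nu)\in\M_H}\E\,|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|\asymp\int_0^\infty H(t)\,\varphi^*\big((n\wedge m)H(t)\big)\dif t.
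\]
The lower bound holds already for independent samples, and the constants depend only on $p$. If $d\ne2(p\wedge2)$, then $\varphi^*(x)\asymp_{p,d}(1\vee x)^{-\alpha}$ with $\alpha=\frac12\wedge\frac{p\wedge2}{d}$.
\end{theorem}

We add some comments on these statements.

\begin{enumerate}[leftmargin=2em,label=\arabic*)]
\item The hypothesis of Theorem~\ref{thm:main} concerns independent samples only, while the conclusion covers all dependent ones. This confirms the expectation of \citet{SH} that independence is an artifact of their proof. No continuity of $c$ and no condition on the dual potentials is assumed. The implication has content even for bounded costs, since for a single pair $(\mu,\nu)$ dependence can increase the error by an arbitrary factor (Example~\ref{ex:dep}).

\item Inequality \eqref{eq:SH} holds with $\epsilon=0$, even under weak moments, unless $s=1/(1-\alpha)$. At that value it fails uniformly over a moment class, and the exact loss is a factor $\log(n\wedge m)^\alpha$ (Corollary~\ref{cor:moments}).

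\item Every $\alpha\in(0,1/2]$ occurs in Theorem~\ref{thm:sharp}: take $d=1$ and $p=\alpha$ if $\alpha<1/2$, and $d=p=1$ otherwise. So \eqref{eq:main} is the best consequence of $\BC(\kappa,\alpha)$ for every $\alpha$ and every $H$. Rates with logarithmic factors need no separate argument.

\item Theorem~\ref{thm:main} follows from an inequality that assumes no rate at all and keeps the two sample sizes apart (Theorem~\ref{thm:transfer}). It also yields sharp exponents when $\mu$ and $\nu$ have different tails. These show that the moment order required of $\nu$ cannot be lowered in general, even if only $\mu$ is sampled (Corollary~\ref{cor:unequal}).
\end{enumerate}

For example, take $c(x,y)=\|x-y\|^2$ with $d>4$ and $m=n$. The rate $n^{-2/d}$ known from compact sets holds uniformly over $\M_H$ if and only if $\int_0^\infty H(t)^{1-2/d}\dif t<\infty$. Over all measures with a bounded moment of order exactly $2d/(d-2)$, the worst-case rate is $(\log n/n)^{2/d}$.

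Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:app} derives explicit rates. Section~\ref{sec:lower} contains the lower bounds, including the proof of Theorem~\ref{thm:sharp}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:disc} lists what remains open.

\section{Related work}\label{sec:related}

\begin{table}[t]
\centering\small
\begin{tabular}{lccccc}
\toprule
& [FG15] & [DM19] & [SH25] & [T26] & This work\\
\midrule
Different measures & & & \checkmark & \checkmark & \checkmark\\
General costs and spaces & & & \checkmark & & \checkmark\\
Dependent samples & & & (\checkmark) & \checkmark & \checkmark\\
No $\epsilon$ in the moment order & \checkmark & \checkmark & & \checkmark & \checkmark\\
Matching bounds for every tail & & & & & \checkmark\\
\bottomrule
\end{tabular}
\caption{Scope of the closest results for unbounded measures. The bracket refers to a variant for Lipschitz-type costs. [T26] treats one-dimensional and sliced costs.}
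\label{tab}
\end{table}

Table~\ref{tab} summarizes the comparison. For $\mu=\nu$ and Euclidean costs, \citet{DSS} and \citet{FG} obtained moment-dependent rates by splitting $\RR^d$ into dyadic shells. \citet{DM} refined these to weak moments and to integrals of the tail function, and the form of \eqref{eq:main} is modelled on their Theorem~5.1. For $d=p=1$, \citet{dBGM} had identified $\int\sqrt H<\infty$ as the exact condition for the rate $n^{-1/2}$.

For $\mu\ne\nu$ on compact sets, rates are due to \citet{Chizat}, \citet{MNW} and \citet{HSM}; see \citet{KW} for recent minimax results. These upper bounds rest on entropy estimates for the dual potentials, which come from the regularity of the cost. \citet{MNW} also treat unbounded measures under strong concentration assumptions.

The general unbounded result is that of \citet{SH}, from whom we take the idea of cutting an optimal plan into bounded layers. Their appendix permits dependent samples under an additional assumption on the dual classes, which does not cover $\|x-y\|^p$ for $p>1$. For one-dimensional and sliced Wasserstein costs, \citet{Tran} recently used quantile functions to remove both $\epsilon$ and independence, and found the worst-case plug-in rate $\sqrt{\log n/n}$ at the critical moment. That rate is the instance $\alpha=1/2$ of Corollary~\ref{cor:moments}(ii).

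Our treatment of dependence reverses the usual order of argument: we deduce an entropy bound for the potentials \emph{from} the assumed rate. The proof adapts the closure algorithm for intersection-closed classes \citep{HSW} and the leave-one-out argument of \citet{HLW}. The resulting bound is akin to that of \citet{RV}, and the word ``star'' is borrowed from \citet{HY}. We then compare two empirical processes by Lindeberg's method for a smoothed maximum, as in \citet{Chat}. The smoothing is nested along a chaining tree, like the recursion for the cascades of \citet{Ruelle}. Both steps are proved in full below.

\section{Applications of the main theorem}\label{sec:app}

\subsection{Moment conditions}

\begin{corollary}[moment rates]\label{cor:moments}
Assume $\BC(\varphi)$ with $\varphi(x)=\kappa(1\vee x)^{-\alpha}$, and put $s_*=1/(1-\alpha)$ and $N=n\wedge m$. For $s>1$, call $\sup_t t^s\big(\mu(\cX>t)+\nu(\cY>t)\big)$ the weak $s$-th moment and $\mu\cX^s+\nu\cY^s$ the strong one. For any joint law of the samples, $\E|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|$ is at most a constant times
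\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $N^{-\alpha}+N^{-(s-1)/s}$, if the weak $s$-th moment is finite and $s\ne s_*$;
\item $N^{-\alpha}\log(N+1)^\alpha$, if the strong $s_*$-th moment is finite;
\item $N^{-\alpha}\log(N+1)$, if the weak $s_*$-th moment is finite;
\item $N^{-\alpha}$, if $(\mu,\nu)\in\M_H$ and $\int_0^\infty H^{1-\alpha}<\infty$.
\end{enumerate}
The constant depends only on $\kappa$, $\alpha$, $s$ and the moment or integral in question.
\end{corollary}

\begin{proof}
Part (iv) is immediate from \eqref{eq:main}. For the other parts let $H$ be the smallest admissible profile. The integral in \eqref{eq:main} is at most $\kappa$ times
\[
N^{-\alpha}+N^{-\alpha}\int_1^{N^{1/s}}H(t)^{1-\alpha}\dif t+\int_{N^{1/s}}^\infty H(t)\dif t.
\]
Inserting $H(t)\lesssim t^{-s}$ gives (i) and (iii). For (ii), take $s=s_*$ and use H\"older's inequality:
\[
\int_1^{N^{1/s}}H^{1/s}\dif t\le\Big(\int_1^\infty t^{s-1}H\dif t\Big)^{1/s}\Big(\int_1^{N^{1/s}}\frac{\dif t}t\Big)^{\alpha}.\qedhere
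\]
\end{proof}

All four bounds are attained in the setting of Theorem~\ref{thm:sharp} with $d\ne2(p\wedge2)$. For (i), apply that theorem with $H=1/N$ on $[1,N^{1/s})$ and zero afterwards. For (ii) and $N\ge3$, use $H(t)=t^{-s_*}/\log N$ on $[1,N^{1/(2s_*)})$ and zero afterwards. Both profiles have strong moments bounded uniformly in $N$. For (iii), use $H(t)=1\wedge t^{-s_*}$. Finally, $N^\alpha\int H\,(1\vee NH)^{-\alpha}$ increases to $\int H^{1-\alpha}$, so the condition in (iv) is necessary for the rate $N^{-\alpha}$ to hold uniformly on $\M_H$.

\subsection{Wasserstein costs with unequal tails}

For a general cost and non-empty sets $A\subset\X$, $B\subset\Y$, define the worst one-sample errors
\begin{equation}\label{eq:ek}
e_k(A,B)=\sup\E\,|T_c(\hat\mu_k,\nu)-T_c(\mu,\nu)|,\qquad
e'_k(A,B)=\sup\E\,|T_c(\mu,\hat\nu_k)-T_c(\mu,\nu)|.
\end{equation}
The suprema run over finitely supported $\mu$ on $A$ and $\nu$ on $B$. In the rest of this section, $c(x,y)=\|x-y\|^p$ on $\RR^d$, $d\ne2(p\wedge2)$ and $\alpha=\frac12\wedge\frac{p\wedge2}d$. The next lemma is the compact bound of \citet{MNW} and \citet{HSM}. We repeat the argument to track the two radii.

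\begin{lemma}\label{lem:balls}
If $A$ and $B$ are centered balls of radii $R$ and $S$, then $e_k(A,B)\lesssim_{p,d}\omega k^{-\alpha}$ with $\omega=R^{p\wedge1}(R+S)^{(p-1)_+}$.
\end{lemma}

\begin{proof}
By duality, the error is at most $\sup_f|(\hat\mu_k-\mu)f|$, where $f$ ranges over finite minima of functions $c(\cdot,y)-g(y)$ with $y\in B$, normalized by $f(0)=0$. Put $\gamma=p\wedge2$. We claim that the functions $x\mapsto f(Rx)/\omega$ on the unit ball have uniform metric entropy $O(\delta^{-d/\gamma})$ at scale $\delta\le1$.

For $p\le1$ they are $p$-H\"older with constant one, and this is the bound of \citet{KT}. For $p>1$, the gradients of $x\mapsto\|Rx-y\|^p/\omega$ are bounded and $(\gamma-1)$-H\"older on the ball of radius $2$, with constants depending on $p$ only. Convolution with a symmetric mollifier of width $\delta^{1/\gamma}$ changes these functions by $O(\delta)$ and leaves Hessians of size at most $L\asymp\delta^{1-2/\gamma}$. Hence each $f(R\,\cdot)/\omega-L\|\cdot\|^2$ is within $O(\delta)$ of a concave function whose supremum norm and Lipschitz constant are $O(L)$. Such functions have entropy $O((L/\delta)^{d/2})=O(\delta^{-d/\gamma})$ by \citet{Bron}.

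Dudley's entropy bound now gives $e_k/\omega\lesssim\inf_{\delta\le1}\big(\delta+k^{-1/2}\int_\delta^1u^{-d/(2\gamma)}\dif u\big)\lesssim k^{-\alpha}$.
\end{proof}

\begin{corollary}[unequal tails]\label{cor:unequal}
Let $q_1,q_2\in(p,\infty]$ and
\[
\theta_i=\frac{p\wedge1}{q_i}+\frac{(p-1)_+}{q_1\wedge q_2},\qquad i=1,2.
\]
Take suprema over all $\mu,\nu$ with $\mu(\|x\|>t)\le t^{-q_1}$ and $\nu(\|y\|>t)\le t^{-q_2}$ for $t>1$. If $\theta_1\ne1-\alpha$, then
\[
\sup\E\,|T_c(\hat\mu_n,\nu)-T_c(\mu,\nu)|\asymp n^{-\alpha}+n^{\theta_1-1}.
\]
If also $\theta_2\ne1-\alpha$, then
\[
\sup\E\,|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|\asymp n^{-\alpha}+n^{\theta_1-1}+m^{-\alpha}+m^{\theta_2-1}.
\]
Here the upper bound holds for all joint laws and the lower bound for independent samples. The constants depend only on $p,d,q_1,q_2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:transfer} below to the centered balls $A_l$ and $B_l$ of radii $2^{l/q_1}$ and $2^{l/q_2}$. The layers have masses $a_l\le2^{2-l}$, and Lemma~\ref{lem:balls} gives $e_k(A_l,B_l)\lesssim2^{l\theta_1}k^{-\alpha}$. The terms that involve $n$ therefore sum to at most a constant times
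\[
\sum_{l\ge1}2^{l\theta_1}\min\big(2^{-l},\,2^{-l(1-\alpha)}n^{-\alpha}\big)\lesssim n^{-\alpha}+n^{\theta_1-1}.
\]
The terms that involve $m$ are symmetric, and they tend to zero as $m\to\infty$ for every $\theta_2<1$. For independent samples, convexity gives $T_c(\hat\mu_n,\nu)\le\E[T_c(\hat\mu_n,\hat\nu_m)\mid\hat\mu_n]$. Since $T_c(\hat\mu_n,\nu)-T_c(\mu,\nu)$ has non-negative mean, its mean absolute value is at most twice the two-sample error. Letting $m\to\infty$ gives the one-sample bound. The lower bounds are proved in Section~\ref{sec:lowerunequal}.
\end{proof}

For $p\le1$, the tail of $\nu$ thus plays no role in the one-sample rate. For $p>1$ it does, even if $\mu$ is bounded. Let $d=1$, $q_1=\infty$ and $q_2=s'p$ with $1<s'<s\le2$. Then $\theta_1=(1-1/p)/s'$, which exceeds $1/s$ for large $p$. So no moment of $\cY$ of order $s'<s$ suffices for the one-sample version of \eqref{eq:SH} in general. This answers a question in Section~6 of \citet{SH}.

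\section{Lower bounds}\label{sec:lower}

We use two consequences of the convexity of $T_c$. First, the bias $\E\,T_c(\hat\mu_k,\nu)-T_c(\mu,\nu)$ is non-negative and non-increasing in $k$, because $\hat\mu_{k+1}$ is the average of its leave-one-out versions. Second, $\E\,T_c(\hat\mu_n,\hat\nu_m)\ge\E\,T_c(\hat\mu_n,\nu)$ for independent samples. It therefore suffices to bound one-sample biases from below.

\subsection{Lower bounds from stars}

Let $N\sim\mathrm{Bin}(k,w)$ with $0<w\le1/2$, and put $\xi=N-kw$ and $\sigma^2=\E\xi^2\ge kw/2$. Then $\E\xi^4\le\sigma^2+3\sigma^4$, and H\"older's inequality gives $\E|\xi|\ge\sigma^3/(\E\xi^4)^{1/2}\ge\frac12\min(\sigma^2,\sigma)$. Hence
\begin{equation}\label{eq:bin}
\E\,|N/k-w|=2\,\E\,(w-N/k)_+\ge\tfrac14\min\big(w,\sqrt{w/k}\big).
\end{equation}
For $t>0$, we call pairs $(x_1,y_1),\dots,(x_\ell,y_\ell)$ a \emph{$t$-star of size $\ell$} if there are numbers $h_1,\dots,h_\ell$ with
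\[
c(x_i,y_j)-h_i\ge c(x_j,y_j)-h_j+t\qquad\text{for all }i\ne j.
\]
Adding the inequalities for $(i,j)$ and $(j,i)$ shows that the $x_i$ are distinct, and so are the $y_i$. Stars do not change if functions of $x$ alone or of $y$ alone are added to $c$.

\begin{lemma}[star bound]\label{lem:star}
For a $t$-star and a probability vector $w$, let $\mu=\sum w_i\delta_{x_i}$ and $\nu=\sum w_i\delta_{y_i}$. Then
\[
\E\,T_c(\hat\mu_k,\nu)-T_c(\mu,\nu)\ge\frac t8\sum_{j\colon w_j\le1/2}\min\big(w_j,\sqrt{w_j/k}\big).
\]
For uniform weights and size $\ell\ge2$, the right-hand side equals $\frac t8\min(1,\sqrt{\ell/k})$.
\end{lemma}

\begin{proof}
Put $g_j=c(x_j,y_j)-h_j$, so that $c(x_i,y_j)\ge h_i+g_j+t\,1(i\ne j)$. Let $\hat w$ be the weights of $\hat\mu_k$. Any coupling of $\hat\mu_k$ and $\nu$ has off-diagonal mass at least $\sum_j(w_j-\hat w_j)_+$. Therefore
\[
T_c(\hat\mu_k,\nu)\ge\sum_j\big(\hat w_jh_j+w_jg_j+t(w_j-\hat w_j)_+\big),
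\qquad
T_c(\mu,\nu)\le\sum_jw_j(h_j+g_j).
\]
Take expectations and use \eqref{eq:bin}.
\end{proof}

\subsection{Lower bounds for every tail}

Let $c(x,y)=\|x-y\|^p$ and $B(r)=\{x\colon2^p\|x\|^p\le r\}$, so that $B(1)$ has diameter one. Let $b(k)$ be the supremum of $\E\,T_c(\hat\mu_k,\nu)-T_c(\mu,\nu)$ over finitely supported $\mu,\nu$ on $B(1)$. It is non-increasing, and the $1$-star on two antipodal points shows $b(k)\ge1/(8\sqrt k)$. The next lemma says that the biases of separated pieces add up.

\begin{lemma}[gluing]\label{lem:glue}
Let $r_l=4^{pl}$, let $a_0,\dots,a_L\ge0$ have sum at most one, and let $n\in\NN$. There are finitely supported $\mu$ and $\nu$, each consisting of a piece of mass $a_l$ in $B(r_l)$ for every $l$ and of the remaining mass at the origin, such that
\[
\E\,T_c(\hat\mu_n,\nu)-T_c(\mu,\nu)\ge\frac{10^{-p}}8\sum_{l\colon a_l>0}r_l\,a_l\,b(\lceil2na_l\rceil).
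\]
\end{lemma}

\begin{proof}
We ignore all $l$ with $a_l=0$. Fix a unit vector $v$ and put $\eta=2^{-1/p}/10$. Let $G_l\subset B(r_l)$ be the ball with center $4^{l-1}v$ and diameter $\eta4^l$. Its points have norms between $\frac3{16}4^l$ and $\frac5{16}4^l$, so its distance from the origin and from all earlier balls is at least $4^l/10$.

Put $k_l=\lceil2na_l\rceil$. By scaling, there are finitely supported $\mu_l,\nu_l$ on $G_l$ whose bias $b_l(\cdot)$ satisfies $b_l(k_l)\ge\frac12\eta^pr_lb(k_l)$. Give these the weights $a_l$, and put the remaining mass at the origin.

Let $\tilde\mu_l$ be the empirical measure of the $N_l$ observations in $G_l$. If $N_l>0$, choose optimal potentials $(f_l,g_l)$ for $(\tilde\mu_l,\nu_l)$ such that $g_l$ is the $c$-transform of $f_l$ and $\nu_lg_l=0$. Since $0\le c\le\eta^pr_l$ on $G_l\times G_l$, both potentials are at most $\eta^pr_l$. If $N_l=0$, set $g_l=0$. Set both potentials to zero at the origin.

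Together these potentials are feasible for $(\hat\mu_n,\nu)$, because $2\eta^pr_l=(4^l/10)^p$. Hence $T_c(\hat\mu_n,\nu)\ge\sum_l\frac{N_l}nT_c(\tilde\mu_l,\nu_l)$. Also $T_c(\mu,\nu)\le\sum_la_lT_c(\mu_l,\nu_l)$. With $N_l'\sim\mathrm{Bin}(n-1,a_l)$, the bias is thus at least
\[
\sum_l\E\Big[\frac{N_l}n\,b_l(N_l)\Big]=\sum_la_l\,\E\,b_l(1+N_l')\ge\frac12\sum_la_l\,b_l(k_l).
\]
The last step uses $\PP(N_l'\ge k_l)\le1/2$, which is Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The rate function.} For $j\le k$, Lemma~\ref{lem:glue} with $L=0$, $n=k$ and $a_0=j/(2k)$ gives $b(k)\gtrsim_p(j/k)\,b(j)$. Consequently
\[
\varphi_0(x)=\sup_{j\in\NN}\frac{j}{j\vee x}\,b(j)
\]
is a rate function with $\varphi_0(x)\asymp_pb(\lceil x\rceil)$ for $x>0$. For measures on $B(1)$, changing one of $k$ observations changes the transport cost by at most $1/k$. The Efron--Stein inequality then bounds each one-sample error by $b(k)+k^{-1/2}\le9b(k)$. For independent samples we apply this twice, once conditionally on $\hat\nu_m$, and then rescale. This shows $\BC(\varphi^*)$ for $\varphi^*=18\varphi_0$, and the upper bound follows from Theorem~\ref{thm:main}.

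\emph{The lower bound.} By symmetry let $n\le m$. The function $\chi(a)=a\varphi^*(na)$ is non-decreasing, and it is subadditive because $\chi(a)/a$ is non-increasing. Put $H_0=1$ and $H_l=H(r_l)$ for $l\ge1$. Apply Lemma~\ref{lem:glue} with $a_l=H_l-H_{l+1}$ for $l<L$ and $a_L=H_L$. The resulting pair belongs to $\M_H$, since $\sum_{l\colon r_l>t}a_l\le H(t)$. As $\varphi^*(2x)\ge\varphi^*(x)/2$, its bias is at least a constant times $\sum_jr_j\chi(a_j)$. Moreover,
\[
\int_0^{r_{L+1}}\chi(H(t))\dif t\le4^p\sum_{l\le L}r_l\chi(H_l)\le4^p\sum_{j\le L}\chi(a_j)\sum_{l\le j}r_l\lesssim_p\sum_{j\le L}r_j\chi(a_j).
\]
Let $L\to\infty$.

\emph{The order of $\varphi^*$.} Let $d\ne2(p\wedge2)$. Lemma~\ref{lem:balls} gives $b(k)\lesssim k^{-\alpha}$. The converse is known \citep{MNW}, and it also follows from Lemma~\ref{lem:star}. Choose $2k$ points $x_i$ of norm at most $1/16$ with mutual distances $\gtrsim k^{-1/d}$. For $p\le2$, the pairs $(x_i,x_i)$ form a $t$-star with $t\gtrsim k^{-p/d}$. For $p>2$, fix $z$ with $\|z\|=1/4$ and take $y_i=x_i-z$ and $h_i=p\|z\|^{p-2}\langle z,x_i\rangle$. Strong convexity of $\|\cdot\|^p$ on the ball of radius $1/8$ around $z$ gives a $t$-star with $t\gtrsim k^{-2/d}$. Together with $b(k)\gtrsim k^{-1/2}$, this shows $b(k)\gtrsim k^{-\alpha}$.
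\end{proof}

\subsection{Unequal tails and dependent samples}\label{sec:lowerunequal}

\begin{proof}[Proof of the lower bounds in Corollary~\ref{cor:unequal}]
By symmetry it suffices to treat the terms in $n$. The term $n^{-\alpha}$ comes from $b(n)$. For the other one, fix a unit vector $v$ and let $w=1/(2n)$, $R=n^{1/q_1}$, $S=n^{1/q_2}$ and $\mu=(1-w)\delta_0+w\delta_{Rv}$.

If $p\le1$ or $q_1\le q_2$, then $\theta_1=p/q_1$. With $\nu=\delta_0$, inequality \eqref{eq:bin} shows that the error is at least $R^pw/4=n^{\theta_1-1}/8$.

Otherwise take $\nu=(1-w)\delta_0+w\delta_{Sv}$. The pairs $(0,0)$ and $(Rv,Sv)$ form a $t$-star with $2t=R^p+S^p-(S-R)^p\ge RS^{p-1}=n^{\theta_1}$. By Lemma~\ref{lem:star}, the bias is at least $tw/8\ge n^{\theta_1-1}/32$.
\end{proof}

The following example shows that dependence cannot be handled one pair $(\mu,\nu)$ at a time.

\begin{example}\label{ex:dep}
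Let $\mu=\nu$ be uniform on $\{1,\dots,q\}\times\{1,\dots,q\}^q$, and let $c((i,u),(j,v))=1(u_j=v_i)$. For independent samples, $T_c(\mu,\nu)\le\E\,T_c(\hat\mu_n,\hat\nu_n)\le(\mu\otimes\nu)c=1/q$. The error is thus at most $2/q$.

Now draw $X_a=(i_a,u^a)$ for $a\le n$ and independent uniform indices $j_1,\dots,j_n$. With probability at least $1-n^2/q$, neither list of indices has a repetition. In that case set $v^b_{i_a}=u^a_{j_b}$ for all $a,b$. Draw all entries of $v^1,\dots,v^n$ that have not been set independently and uniformly. Then the points $Y_b=(j_b,v^b)$ are i.i.d.\ with law $\nu$, but $c(X_a,Y_b)=1$ for all $a,b$ on this event. As $q\to\infty$, the error tends to one.
\end{example}

\section{Proof of the main result}\label{sec:proof}

We first describe the idea for a single bounded layer. Let $\Delta(f,g)=T_c(\mu,\nu)-\mu f-\nu g\ge0$ be the duality gap of a feasible pair of potentials. Then
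\[
T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)\le\sup_{f,g}\big[(\hat\mu_n-\mu)f-\tfrac12\Delta\big]+\sup_{f,g}\big[(\hat\nu_m-\nu)g-\tfrac12\Delta\big].
\]
Each supremum involves one sample only, so the joint law is irrelevant. However, a one-sample rate controls these suprema only when the penalty is $\Delta$, not $\Delta/2$. Lemma~\ref{lem:compare} shows that the missing factor costs only a constant factor in the sample size. It needs an entropy bound, which Lemma~\ref{lem:entropy} derives from the absence of large stars. The usual entropy integral would discard the penalty and lose a logarithm at $\alpha=1/2$.

In this section, $C$ denotes universal constants whose values may change. For finite sets $S,S'$ and a real cost $c$ on $S\times S'$, we write $g^c=\min_{y\in S'}(c(\cdot,y)-g(y))$ and $f^c=\min_{x\in S}(c(x,\cdot)-f(x))$. Functions of the form $g^c$ are called \emph{$c$-concave}.

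\subsection{Transfer inequality and rates}

Recall the quantities $e_k$ and $e_k'$ from \eqref{eq:ek}.

\begin{theorem}[transfer inequality]\label{thm:transfer}
Let $T_c(\mu,\nu)<\infty$ and let $\pi$ be an optimal plan. Let $\emptyset=A_0\subset A_1\subset\cdots$ and $\emptyset=B_0\subset B_1\subset\cdots$ be Borel sets whose unions have full measure under $\mu$ and $\nu$. Put $a_l=\pi\big((A_l\times B_l)\setminus(A_{l-1}\times B_{l-1})\big)$. Then, for every joint law of the samples,
\begin{equation}\label{eq:transfer}
\E\,|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)|\le C\sum_{l\colon a_l>0}a_l\Big(e_{\lceil na_l/200\rceil}(A_l,B_l)+e'_{\lceil ma_l/200\rceil}(A_l,B_l)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Discard the layers with $a_l=0$ and renumber. Denote the sum in \eqref{eq:transfer} by $\Sigma$ and assume that it is finite. We have $\pi=\sum_la_l\pi_l$ with probability measures $\pi_l$ concentrated on $A_l\times B_l$.

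\emph{Step 1: reduction to finite layers.} By Kantorovich duality \citep[Theorem~5.10(i)]{Villani}, $T_c$ is a supremum of linear functionals $\mu f+\nu g$ with bounded continuous $f,g$. Hence $\E\,T_c(\hat\mu_n,\hat\nu_m)\ge T_c(\mu,\nu)$, and it suffices to show
\begin{equation}\label{eq:goal}
\E\,\big(T_c(\hat\mu_n,\hat\nu_m)-\pi c\big)_+\le C\Sigma.
\end{equation}
We prove this for every $\pi=\sum_la_l\pi_l$ with $\pi_l(A_l\times B_l)=1$ and $\pi c<\infty$, optimal or not, where $\mu$ and $\nu$ are the marginals of $\pi$.

We may assume that each $\pi_l$ has finite support. Indeed, the law of large numbers provides finitely supported $\pi_l^r$ on $A_l\times B_l$ with $\pi_l^r\to\pi_l$ weakly as $r\to\infty$ and $\pi_l^rc\le\pi_lc+1/r$. The marginals $\mu^r,\nu^r$ of $\pi^r=\sum_la_l\pi_l^r$ converge weakly to $\mu,\nu$. So there are Markov kernels that map $\mu$ to $\mu^r$ and $\nu$ to $\nu^r$ and whose displacements tend to zero in probability. Apply them to all observations, independently given the data. This gives i.i.d.\ samples from $\mu^r$ and from $\nu^r$ which converge to the original ones, almost surely along a subsequence.

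The empirical cost is a lower semi-continuous function of the observations, since it is a minimum over the finitely many vertices of a transport polytope. Also $\limsup_r\pi^rc\le\pi c$. By Fatou's lemma, \eqref{eq:goal} for all $\pi^r$ implies \eqref{eq:goal} for $\pi$.

From now on, let $\mu_l,\nu_l$ be the marginals of $\pi_l$, with finite supports $S_l\subset A_l$ and $S_l'\subset B_l$. Independently given the data, attach to $X_i$ a label $L_i$ that equals $l$ with probability $a_l\mu_l\{X_i\}/\mu\{X_i\}$. Attach labels $L_j'$ to the $Y_j$ in the same way. Each labelled sample is i.i.d. Put
\[
\hat\mu^l=\frac1n\sum_{i\colon L_i=l}\delta_{X_i},\qquad\hat\nu^l=\frac1m\sum_{j\colon L_j'=l}\delta_{Y_j}.
\]

\emph{Step 2: centering the cost.} Apply \eqref{eq:ek} to the pair $\frac12(\delta_x+\delta_{x'})$, $\delta_y$ and use \eqref{eq:bin}. For all $k$, all $x,x'\in A_l$ and all $y\in B_l$, this gives
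\begin{equation}\label{eq:osc}
|c(x,y)-c(x',y)|\le8\sqrt k\,e_k(A_l,B_l).
\end{equation}
The same holds with the variables exchanged and $e_k'$ in place of $e_k$. Fix $x_0\in A_1$ and $y_0\in B_1$, and set
\[
\tilde c(x,y)=c(x,y)-c(x,y_0)-c(x_0,y)+c(x_0,y_0),\qquad D_l=\sup_{A_l\times B_l}|\tilde c|.
\]
Then $D_l$ is non-decreasing in $l$, and
\begin{equation}\label{eq:D}
D_l\le16\sqrt k\,\min\big(e_k(A_l,B_l),\,e_k'(A_l,B_l)\big)\qquad\text{for all }k.
\end{equation}
Since $\lceil na_l/200\rceil=\lceil ma_l/200\rceil=1$ for all but finitely many $l$, finiteness of $\Sigma$ makes all series below converge absolutely.

Replacing $c$ by $\tilde c$ changes $T_c(\hat\mu_n,\hat\nu_m)-\pi c$ by $(\hat\mu_n-\mu)\psi$, where $\psi=c(\cdot,y_0)-c(x_0,y_0)$, and by an analogous term for $\nu$. With $k=\lceil na_l/200\rceil$, inequality \eqref{eq:osc} gives
\[
\E\,|(\hat\mu^l-a_l\mu_l)\psi|\le\sup_{A_l}|\psi|\,\min\big(2a_l,\sqrt{a_l/n}\big)\le16\,a_l\,e_k(A_l,B_l).
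\]
Here we used that $k=1$ or $k\le na_l/100$. Summing over $l$ shows that it remains to prove \eqref{eq:goal} for $\tilde c$.

\emph{Step 3: separating the samples.} Let $\K_l$ be the set of pairs $(f,g)$ on $S_l$ and $S_l'$ with $f=g^{\tilde c}$, $g=f^{\tilde c}$ and $|f|,|g|\le3D_l$. On $\K_l$, put
\[
\Delta_l(f,g)=T_{\tilde c}(\mu_l,\nu_l)-\mu_lf-\nu_lg\ge0.
\]
Let $(\hat f_i),(\hat g_j)$ solve the dual linear program for $T_{\tilde c}(\hat\mu_n,\hat\nu_m)$. Then $\hat f_i+\hat g_j\le\tilde c(X_i,Y_j)\le D_{L_i}+D_{L_j'}$. Shift the solution so that $\max_i(\hat f_i-D_{L_i})=0$. This gives $\hat f_i\le D_{L_i}$ and $\hat g_j\le D_{L_j'}$ for all $i,j$. For each $l$, define functions on $S_l$ and $S_l'$ by
\[
f_l^0=D_l\wedge\min_{j\colon L_j'=l}\big(\tilde c(\cdot,Y_j)-\hat g_j\big),\qquad g_l=(f_l^0)^{\tilde c},\qquad f_l=g_l^{\tilde c}\ge f_l^0,
\]
where an empty minimum is $+\infty$. We have $-2D_l\le f_l^0\le D_l$, so $f_l$ and $g_l$ take values in $[-2D_l,3D_l]$ and $(f_l,g_l)\in\K_l$. By construction, $f_l(X_i)\ge\hat f_i$ if $L_i=l$, and $g_l(Y_j)\ge\hat g_j$ if $L_j'=l$. Therefore
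\[
T_{\tilde c}(\hat\mu_n,\hat\nu_m)-\pi\tilde c\le\sum_l\big(\hat\mu^lf_l+\hat\nu^lg_l-a_lT_{\tilde c}(\mu_l,\nu_l)\big)\le\sum_l(U_l+V_l),
\]
where
\[
U_l=\sup_{\K_l}\Big[(\hat\mu^l-a_l\mu_l)f-\frac{a_l}2\Delta_l\Big]_+,\qquad
V_l=\sup_{\K_l}\Big[(\hat\nu^l-a_l\nu_l)g-\frac{a_l}2\Delta_l\Big]_+.
\]
Each of these depends on one labelled sample only.

\emph{Step 4: a single layer.} Fix $l$ and write $a=a_l$, $D=D_l$, $k=\lceil na/200\rceil$ and $e=e_k(A_l,B_l)$. By symmetry, it remains to show $\E\,U_l\le Cae$. If $na\le200$, then $k=1$ and $\E\,U_l\le6aD\le96ae$ by \eqref{eq:D}. If $e=0$, then $D=0$ and $U_l=0$. So let $e>0$ and $na>200$, in which case $100k\le na$.

For signed measures $z$ on $S_l$, put $\Psi(z)=\sup_{\K_l}[zf-\Delta_l]_+$. This function is convex and non-negative, vanishes at zero, and is $3D$-Lipschitz for the $\ell^1$-norm. We have $U_l=\frac a2\Psi\big(\frac2a(\hat\mu^l-a\mu_l)\big)$.

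Let $Z_1,Z_2,\dots$ be i.i.d.\ with law $\mu_l$, let $N\sim\mathrm{Bin}(n,a)$ be independent of them, and put $W_j=\sum_{i\le j}(\delta_{Z_i}-\mu_l)$. Then $\hat\mu^l-a\mu_l$ has the law of $W_N/n+(N/n-a)\mu_l$. Choose a multiple $\tau$ of $100k$ in $[na,2na]$. The last measure differs from $W_{N\wedge\tau}/n$ by at most $3|N/n-a|$ in $\ell^1$, so
\[
\E\,U_l\le\frac a2\,\E\,\Psi\Big(\frac{2W_{N\wedge\tau}}{na}\Big)+9D\sqrt{a/n}.
\]
The second term is at most $Cae$ by \eqref{eq:D}. For the first term,
\[
\E\,\Psi\Big(\frac{2W_{N\wedge\tau}}{na}\Big)\le\E\,\Psi\Big(\frac{2W_\tau}{na}\Big)\le\E\,\Psi\Big(\frac{4W_\tau}\tau\Big)\le\E\,\Psi\Big(\frac{4W_{100k}}{100k}\Big).
\]
The outer steps are Jensen's inequality. The middle step uses $\Psi(\lambda z)\le\Psi(z)$ for $0\le\lambda\le1$.

Put $K=48\sqrt k\,e$, so that $3D\le K$. By Lemma~\ref{lem:star}, a $t$-star in $S_l\times S_l'$ of size $\ell\ge2$ satisfies $\frac t8\min(1,\sqrt{\ell/k})\le e$. If $t\ge K/\sqrt k=48e$, this forces $\ell\le64ke^2/t^2\le K^2/t^2$. So the hypotheses of Lemma~\ref{lem:entropy} hold for $\tilde c$. Lemma~\ref{lem:compare} applies to $\Psi$, because $g$ is determined by $f$ and the positive part amounts to including the zero function with penalty zero. It gives
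\[
\E\,\Psi\Big(\frac{4W_{100k}}{100k}\Big)\le\E\,\Psi(W_k/k)+Ce.
\]
Finally, let $\hat\mu_{l,k}=\mu_l+W_k/k$. By weak duality, $\Psi(W_k/k)$ is at most the positive part of
\begin{align*}
T_{\tilde c}(\hat\mu_{l,k},\nu_l)-T_{\tilde c}(\mu_l,\nu_l)
&=\big[T_c(\hat\mu_{l,k},\nu_l)-T_c(\mu_l,\nu_l)\big]\\
&\quad-\big[T_c(\hat\mu_{l,k},\delta_{y_0})-T_c(\mu_l,\delta_{y_0})\big].
\end{align*}
Hence $\E\,\Psi(W_k/k)\le2e$, and $\E\,U_l\le Cae$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrability of $H$ gives $T_c(\mu,\nu)<\infty$. Apply Theorem~\ref{thm:transfer} with $A_l=B_\X(2^l)$ and $B_l=B_\Y(2^l)$ for $l\ge1$. Then $a_l\le2H(2^{l-1})$ for $l\ge2$. On finite supports, $T_c$ is bounded and continuous in the weights. Letting one sample size tend to infinity in $\BC(\varphi)$ therefore shows that $e_k(A_l,B_l)$ and $e_k'(A_l,B_l)$ are at most $2^l\varphi(k)$.

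We have $\varphi(\lceil x/200\rceil)\le200\varphi(x)$ for $x>0$. The function $\chi(a)=a\varphi((n\wedge m)a)$ is non-decreasing and satisfies $\chi(2a)\le2\chi(a)$. So the right-hand side of \eqref{eq:transfer} is at most $C$ times
\[
\sum_{l\ge1}2^l\chi(a_l)\le2\chi(1)+2\sum_{l\ge2}2^l\chi\big(H(2^{l-1})\big)\le8\int_0^\infty\chi(H(t))\dif t.\qedhere
\]
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}[entropy from stars]\label{lem:entropy}
Let $S,S'$ be finite, $K>0$, $c\colon S\times S'\to[-K,K]$ and $k\in\NN$. Suppose that for all $t\ge K/\sqrt k$, every $t$-star of size $\ell\ge2$ has $\ell\le K^2/t^2$. Let $\F$ consist of the zero function and the $c$-concave functions on $S$ that are bounded by $K$ in absolute value. Then, for every probability measure $P$ on $S$ and every integer $1\le j\le k$, the class $\F$ can be partitioned into at most $e^{Cj}$ sets of $L^4(P)$-diameter at most $CK/\sqrt j$.
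\end{lemma}

\begin{proof}
The zero function gets its own cell. Let $Z_1,Z_2,\dots$ be i.i.d.\ with law $P$, and fix a $c$-concave $f\in\F$. We encode $f$ by predicting its value at each $Z_i$ from earlier values and recording a rounded correction.

\emph{Step 1: prediction.} For $\ell\ge1$ and $v\in\RR^\ell$, define
\[
E_\ell[v](x)=\min_{y\in S'}\Big(c(x,y)+\max_{i\le\ell}\big(v_i-c(Z_i,y)\big)\Big).
\]
This operator is monotone in $v$ and commutes with adding constants. Put $f_\ell=E_\ell[f(Z_1),\dots,f(Z_\ell)]$. If $f=g^c$, then $f(Z_i)-c(Z_i,y)\le-g(y)$, so $-3K\le f_\ell\le f$. We claim that
\begin{equation}\label{eq:loo}
\PP\big((f-f_\ell)(Z_{\ell+1})\ge t\big)\le\frac{16K^2}{(\ell+1)t^2}\qquad\text{for }t\ge K/\sqrt k.
\end{equation}
This is trivial for $t>4K$, so let $t\le4K$. Call an index $b\le\ell+1$ bad if the prediction at $Z_b$ from the other $\ell$ points is at most $f(Z_b)-t$. For a bad index, let $y_b$ attain the minimum in that prediction. Then
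\[
c(Z_i,y_b)-f(Z_i)\ge c(Z_b,y_b)-f(Z_b)+t\qquad\text{for all }i\le\ell+1,\ i\ne b.
\]
So the pairs $(Z_b,y_b)$ with bad $b$ form a $t$-star, and there are at most $\max(1,K^2/t^2)\le16K^2/t^2$ of them. Exchangeability gives \eqref{eq:loo}.

\emph{Step 2: the code.} Put $\delta=8K/\sqrt j$, $u_i=\delta(1\vee i/j)^{1/4}$ and $i'=\lfloor i/2\rfloor$. Starting from $\phi_1=-K$, define recursively
\[
\phi_i=E_{i'}[v_1,\dots,v_{i'}]\quad(i\ge2),\qquad
\zeta_i=\Big\lfloor\frac{(f-\phi_i)(Z_i)}{u_i}\Big\rfloor,\qquad
v_i=\phi_i(Z_i)+u_i\zeta_i.
\]
Then $f(Z_i)-u_i<v_i\le f(Z_i)$. It follows that $f_{i'}-u_{i'}\le\phi_i\le f$ for $i\ge2$, and that all $\zeta_i$ are non-negative integers. Given the points $Z_i$, the code $\zeta=(\zeta_i)_{i\ge1}$ determines the function $\phi=\sup_i\phi_i\le f$.

Let $i\ge2$ and $z\in\NN$, and suppose that $z\ge2$ or $i>2j$. In the latter case $u_{i'}\le2^{-1/4}u_i$. In both cases, $\zeta_i\ge z$ implies $(f-f_{i'})(Z_i)\ge zu_i-u_{i'}\ge zu_i/8$. As $Z_i$ is independent of $f_{i'}$, inequality \eqref{eq:loo} yields
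\begin{equation}\label{eq:code}
\PP(\zeta_i\ge z)\le\frac{32}{z^2}\,\frac ji\,\frac{\delta^2}{u_i^2}.
\end{equation}
Summing over $z$, and using $\zeta_1\le\sqrt j$ for the first index, we obtain
\[
\E\,\zeta_i\le m_i:=C\min\big((j/i)^{1/2},(j/i)^{3/2}\big).
\]
For $i>2j$, inequality \eqref{eq:code} with $z=1$ also gives $\E\,P(f-\phi\ge u_i)\le\PP(\zeta_i\ge1)\le32(\delta/u_i)^6$. Since $u_{i+1}\le2u_i$, integrating this tail bound gives $\E\,\|f-\phi\|_{L^4(P)}^4\le C\delta^4$.

\emph{Step 3: counting.} Let $Q$ be the product of the geometric distributions on $\{0,1,\dots\}$ with means $m_i$. It does not depend on $f$, and
\[
\E\log\frac1{Q\{\zeta\}}\le\sum_i\Big(\log(1+m_i)+m_i\log\big(1+m_i^{-1}\big)\Big)\le C\sum_im_i^{3/4}\le Cj.
\]
By Markov's inequality, there is a universal $C_0$ such that, with probability at least $1/2$, both $Q\{\zeta\}\ge e^{-C_0j}$ and $\|f-\phi\|_{L^4(P)}\le C_0\delta$ hold.

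Consider finitely many $c$-concave members of $\F$ with mutual distances greater than $2C_0\delta$. For some realization of $(Z_i)$, at least half of them have both properties. Their codes are distinct, because equal codes give the same $\phi$. At most $e^{C_0j}$ codes have $Q$-mass at least $e^{-C_0j}$. So the family has at most $2e^{C_0j}$ members, and a maximal such family yields the partition.
\end{proof}

\begin{lemma}[comparison]\label{lem:compare}
In the setting of Lemma~\ref{lem:entropy}, let $\F'\subset\F$ be non-empty, let $\Delta\colon\F'\to[0,\infty)$ be arbitrary, and put $\Psi(z)=\sup_{f\in\F'}[zf-\Delta(f)]$. For every probability measure $\mu$ on $S$,
\[
\E\,\Psi\big(4(\hat\mu_{100k}-\mu)\big)\le\E\,\Psi(\hat\mu_k-\mu)+CK/\sqrt k.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=K/\sqrt k$ and $N=200k$. Let $Z_1,\dots,Z_N$ be i.i.d.\ with law $\mu$, and let $P$ be their empirical measure. Identify $f$ with the vector $(f(Z_i))_{i\le N}$. With $\vartheta(f)=(P-\mu)f-\Delta(f)$, define
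\[
F(w)=\sup_{f\in\F'}\big[\langle w,f\rangle+\vartheta(f)\big],\qquad w\in\RR^N.
\]
If the entries of $w$ sum to zero, then $F(w)=\Psi\big(\sum_i(w_i+1/N)(\delta_{Z_i}-\mu)\big)$.

\emph{Step 1: two random weightings.} Split the indices into $k$ blocks of size $200$. For each block $b$, we define two random vectors supported on that block. The vector $\xi_b$ equals $7/N$ on a uniformly chosen half of the block and $-7/N$ on the other half. The vector $\eta_b$ equals $1/k-1/N$ at one uniformly chosen index and $-1/N$ at the others. All choices are independent of each other and of the $Z_i$. Put $\xi=\sum_b\xi_b$ and $\eta=\sum_b\eta_b$.

The weights $\eta_i+1/N$ select $k$ observations and give each the weight $1/k$. The weights $\xi_i+1/N$ equal $4/(100k)$ on $100k$ observations, and the other observations can be integrated out by Jensen's inequality. Thus
\begin{equation}\label{eq:weights}
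\E\,F(\eta)=\E\,\Psi(\hat\mu_k-\mu),\qquad\E\,F(\xi)\ge\E\,\Psi\big(4(\hat\mu_{100k}-\mu)\big).
\end{equation}
The vectors $\xi_b$ and $\eta_b$ are centered and have $\ell^1$-norm at most $7/k$. The entries of $\xi$ and $\eta$ are at most $1/k$ in absolute value. If $\Pi_b$ is the orthogonal projection onto the zero-sum vectors on block $b$, then
\begin{equation}\label{eq:cov}
\mathrm{Cov}(\xi_b)=\frac{49\cdot200}{199N^2}\,\Pi_b,\qquad\mathrm{Cov}(\eta_b)=\frac{200}{N^2}\,\Pi_b\succeq4\,\mathrm{Cov}(\xi_b).
\end{equation}

Now condition on the $Z_i$. We will construct a smooth convex function $\Phi$ on $\RR^N$ with
\begin{align}
|\Phi(w)-F(w)|&\le C\varepsilon&&\text{if }\|w\|_\infty\le1/k,\label{eq:close}\\
\nabla^2\Phi(w')&\preceq2\,\nabla^2\Phi(w)&&\text{if }\|w-w'\|_1\le7/k.\label{eq:stable}
\end{align}
Given such a function, Taylor's formula, \eqref{eq:stable} and \eqref{eq:cov} show for every $w$ that
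\begin{align*}
\E\,\Phi(w+\xi_b)&\le\Phi(w)+\E\langle\xi_b,\nabla^2\Phi(w)\xi_b\rangle\\
&\le\Phi(w)+\tfrac14\E\langle\eta_b,\nabla^2\Phi(w)\eta_b\rangle\le\E\,\Phi(w+\eta_b).
\end{align*}
Replacing the blocks one at a time gives $\E\,\Phi(\xi)\le\E\,\Phi(\eta)$. With \eqref{eq:close} and \eqref{eq:weights}, this proves the lemma.

\emph{Step 2: a truncated chaining tree.} Choose $J$ with $2^{J-1}\le k<2^J$ and put $r_j=2^{1-j}k$, so that $1\le r_J<2$. Then $\sum_{j\le J}r_j^{-1/8}\le C$. By Lemma~\ref{lem:entropy} and common refinement, there are nested partitions $\A_0=\{\F'\},\A_1,\dots,\A_J$ such that $\log|\A_j|\le Ck/r_j$ and the cells of $\A_j$ have $L^4(P)$-diameter at most $C\varepsilon\sqrt{r_j}$. We regard the cells as the nodes of a tree.

Choose a representative $f_A\in A$ for each node $A$ of level $j\ge1$, and assign the zero function to the root. The difference between $f_A$ and the representative of its parent has $L^4(P)$-norm at most $C\varepsilon\sqrt{r_j}$. Let $u_A$ be this difference, with all entries of absolute value above $b_j=\varepsilon r_j^{3/4}$ set to zero. The removed part has $L^1(P)$-norm at most $C\varepsilon^4r_j^2/b_j^3=C\varepsilon r_j^{-1/4}$.

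Let $U_A$ be the sum of the vectors $u$ along the path from the root to $A$. For a leaf $A$ and $f\in A$, we get $\|f-U_A\|_{L^1(P)}\le C\varepsilon$. Hence $|\langle w,f-U_A\rangle|\le C\varepsilon$ whenever $\|w\|_\infty\le1/k=200/N$. For leaves, define
\[
\Phi_A(w)=\langle w,U_A\rangle+\sup_{f\in A}\vartheta(f).
\]
Then $|F(w)-\max_{A\in\A_J}\Phi_A(w)|\le C\varepsilon$ for these $w$.

\emph{Step 3: smoothing.} Put $\beta_j=\beta k\varepsilon^{-1}r_j^{-7/8}$ for $1\le j\le J$, with a small universal $\beta>0$ to be chosen. These numbers increase with $j$. For $A\in\A_{j-1}$, define recursively
\[
\Phi_A=\frac1{\beta_j}\log\sum_{A'\text{ child of }A}\exp(\beta_j\Phi_{A'}),
\]
and let $\Phi$ be the function at the root. Then
\[
0\le\Phi-\max_{A\in\A_J}\Phi_A\le\sum_{j=1}^J\frac{\log|\A_j|}{\beta_j}\le\frac{C\varepsilon}\beta\sum_{j=1}^Jr_j^{-1/8},
\]
which proves \eqref{eq:close}.

The transition probabilities $\exp\big(\beta_j(\Phi_{A'}(w)-\Phi_A(w))\big)$ define a random path from the root to a leaf. Call its law $\lambda_w$. The smoothed maximum is monotone and commutes with adding constants. So for $A\in\A_{j-1}$ with child $A'$, both $\Phi_A-\langle\cdot,U_A\rangle$ and $\Phi_{A'}-\langle\cdot,U_A\rangle$ are Lipschitz for the $\ell^1$-norm, with constant $\sum_{i\ge j}b_i\le Cb_j$. The logarithm of the probability of any path is therefore Lipschitz in $w$ with constant
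\[
C\sum_j\beta_jb_j=C\beta k\sum_jr_j^{-1/8}\le C\beta k.
\]
Fix $\beta$ so small that $\lambda_{w'}\le2\lambda_w$ whenever $\|w-w'\|_1\le7/k$.

\emph{Step 4: the Hessian.} Fix a direction $h\in\RR^N$. Let $A_{(j)}$ be the node at level $j$ of the random path, and put $G=\langle h,U_{A_{(J)}}\rangle$ and $G_j=\E_{\lambda_w}[G\mid A_{(j)}]$. Differentiating the recursion once shows that $\partial_h\Phi_A$ is the mean of $\partial_h\Phi_{A'}$ under the transition probabilities, so $\partial_h\Phi_{A_{(j)}}(w)=G_j$. Differentiating again shows that $\partial_h^2\Phi_A$ is the mean of $\partial_h^2\Phi_{A'}$ plus $\beta_j$ times the variance of $\partial_h\Phi_{A'}$. With $\beta_0=0$, orthogonality of martingale increments and summation by parts give
\[
\partial_h^2\Phi(w)=\sum_{j=1}^J\beta_j\,\E_{\lambda_w}(G_j-G_{j-1})^2
=\sum_{j=1}^J(\beta_j-\beta_{j-1})\min_{\gamma\colon\A_{j-1}\to\RR}\E_{\lambda_w}\big(G-\gamma(A_{(j-1)})\big)^2.
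\]
The coefficients are non-negative and $G$ does not depend on $w$. Hence $\lambda_{w'}\le2\lambda_w$ implies \eqref{eq:stable}.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine, up to constants, what a rate on bounded sets implies for unbounded measures, and they show that independence between the samples is not needed for this. We end with the limits of these results.

The lower bounds are worst-case statements about the plug-in estimator. A particular pair of measures may converge faster, and we make no claim about other estimators. Our proof also uses $\BC(\varphi)$ for all finitely supported measures, whereas \citet{SH} need it only for the layers of one optimal plan. Example~\ref{ex:dep} shows that information about a single pair does not control dependent samples.

In the critical dimension $d=2(p\wedge2)$, Theorem~\ref{thm:sharp} expresses the unbounded rate exactly in terms of the worst-case rate $\varphi^*$ on a ball, but it does not identify the logarithmic factor in $\varphi^*$ itself. For unequal tails on the line $\theta_i=1-\alpha$, the upper and lower bounds in the proof of Corollary~\ref{cor:unequal} differ by a logarithm. Finally, the observations within each sample are assumed to be independent throughout.

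\begin{thebibliography}{99}\small

\bibitem[Bronshtein(1976)]{Bron}
E.~M. Bronshtein (1976). $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.} 17.

\bibitem[Chatterjee(2005)]{Chat}
S. Chatterjee (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Chizat et~al.(2020)]{Chizat}
L. Chizat, P. Roussillon, F. L\'eger, F.-X. Vialard and G. Peyr\'e (2020). Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{Adv. Neural Inf. Process. Syst.} 33.

\bibitem[Dedecker and Merlev\`ede(2019)]{DM}
J. Dedecker and F. Merlev\`ede (2019). Behavior of the empirical Wasserstein distance in $\RR^d$ under moment conditions. \emph{Electron. J. Probab.} 24. arXiv:1807.09031.

\bibitem[del Barrio et~al.(1999)]{dBGM}
E. del Barrio, E. Gin\'e and C. Matr\'an (1999). Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.} 27.

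\bibitem[Dereich et~al.(2013)]{DSS}
S. Dereich, M. Scheutzow and R. Schottstedt (2013). Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49.

\bibitem[Fournier and Guillin(2015)]{FG}
N. Fournier and A. Guillin (2015). On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162.

\bibitem[Hanneke and Yang(2015)]{HY}
S. Hanneke and L. Yang (2015). Minimax analysis of active learning. \emph{J. Mach. Learn. Res.} 16.

\bibitem[Haussler et~al.(1994)]{HLW}
D. Haussler, N. Littlestone and M.~K. Warmuth (1994). Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} 115.

\bibitem[Helmbold et~al.(1990)]{HSW}
D. Helmbold, R. Sloan and M.~K. Warmuth (1990). Learning nested differences of intersection-closed concept classes. \emph{Machine Learning} 5.

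\bibitem[Hundrieser et~al.(2024)]{HSM}
S. Hundrieser, T. Staudt and A. Munk (2024). Empirical optimal transport between different measures adapts to lower complexity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60. arXiv:2202.10434.

\bibitem[Kato and Wang(2026)]{KW}
K. Kato and B. Wang (2026). Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713.

\bibitem[Kolmogorov and Tikhomirov(1961)]{KT}
A.~N. Kolmogorov and V.~M. Tikhomirov (1961). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. \emph{Amer. Math. Soc. Transl. (2)} 17.

\bibitem[Manole and Niles-Weed(2024)]{MNW}
T. Manole and J. Niles-Weed (2024). Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34. arXiv:2106.13181.

\bibitem[Rudelson and Vershynin(2006)]{RV}
M. Rudelson and R. Vershynin (2006). Combinatorics of random processes and sections of convex bodies. \emph{Ann. of Math.} 164.

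\bibitem[Ruelle(1987)]{Ruelle}
D. Ruelle (1987). A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math. Phys.} 108.

\bibitem[Staudt and Hundrieser(2025)]{SH}
T. Staudt and S. Hundrieser (2025). Convergence of empirical optimal transport in unbounded settings. \emph{Bernoulli} 31(3), 1929--1954. arXiv:2306.11499.

\bibitem[Tran(2026)]{Tran}
B.~T. Tran (2026). Minimax rates for estimating powered sliced Wasserstein functionals. arXiv:2610.12740.

\bibitem[Villani(2009)]{Villani}
C. Villani (2009). \emph{Optimal Transport: Old and New}. Springer.

\end{thebibliography}
\end{document}
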